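# A superharmonic function for the two-phase problem for harmonic measure in VMO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tolsa and Toro proved that a sufficiently flat Reifenberg domain satisfies $\log\frac{d\omega^-}{d\omega^+}\in\mathrm{VMO}(\omega^+)$ if and only if it is a chord-arc domain with normal in VMO. We give a short proof of their theorem. One explicit superharmonic function and one application of Green's identity replace the corona decomposition. The same estimate also lets us dispense with the theorems of Prats–Tolsa and Kenig–Toro that the original proof quotes for the other implications.

## 1. Introduction

### The theorem

Let $\Omega^+\subset\mathbb R^{n+1}$, $n\ge1$, be a bounded NTA domain such that $\Omega^-=\mathbb R^{n+1}\setminus\overline{\Omega^+}$ is also NTA. Let $\Sigma$ be their common boundary, and let $\omega^\pm$ be their harmonic measures with fixed poles. Put $\sigma=\mathcal H^n|_\Sigma$, which is not assumed to be finite. Balls $B=B(x,r)$ are open and, except in Section 2, centered on $\Sigma$. We write
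$$\langle f\rangle_{\mu,B}=\frac1{\mu(B)}\int_Bf\,d\mu .$$
Limits as $r\to0$ are uniform in the center $x$. Thus $f\in\mathrm{VMO}(\mu)$ means that $\langle|f-\langle f\rangle_{\mu,B}|\rangle_{\mu,B}\to0$ as $r\to0$.

Let $L_B$ be a hyperplane $L$ minimizing
$$\frac1r\max\Big\{\sup_{\Sigma\cap B}\operatorname{dist}(\cdot,L),\ \sup_{L\cap B}\operatorname{dist}(\cdot,\Sigma)\Big\},$$
and let $\beta(B)$ be the minimum. The domain $\Omega^+$ is *$\delta$-Reifenberg flat* if, for all small $B$, we have $\beta(B)<\delta$ and the two components of $B\cap\{\operatorname{dist}(\cdot,L_B)\ge2\delta r\}$ lie one in $\Omega^+$ and one in $\Omega^-$. It is *vanishing Reifenberg flat* if also $\beta(B)\to0$ as $r\to0$. Let $N_B$ be the unit normal of $L_B$ pointing to $\Omega^+$, and let $N$ be the inner unit normal of $\Omega^+$, where it exists.

A *chord-arc domain* is an NTA domain with $n$-Ahlfors regular boundary. The domains $\Omega^\pm$ have *joint big pieces of chord-arc subdomains* if, for each $B$ with $r\le\operatorname{diam}\Sigma$, there are chord-arc domains $\Omega^\pm_B\subset\Omega^\pm$ with $\mathcal H^n(\partial\Omega_B^+\cap\partial\Omega_B^-\cap B)\ge cr^n$, all constants being independent of $B$.

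**Theorem** (Tolsa–Toro [TT, Theorem 1.1]). *There is $\delta=\delta(n)>0$ such that, if $\Omega^+$ is $\delta$-Reifenberg flat, the following are equivalent.*

**(a)** *$\omega^+$ and $\omega^-$ are mutually absolutely continuous, and $\log\frac{d\omega^-}{d\omega^+}\in\mathrm{VMO}(\omega^+)$.*

**(b)** *$\Omega^+$ is vanishing Reifenberg flat, and (c) holds.*

**(c)** *$\Omega^\pm$ have joint big pieces of chord-arc subdomains, and the normal $N$, defined $\omega^+$-a.e., satisfies*
$$\langle|N-N_B|\rangle_{\omega^+,B}\to0\qquad\text{as }r\to0.\tag{1.1}$$

**(d)** *$\Omega^+$ is a chord-arc domain, and $N\in\mathrm{VMO}(\sigma)$.*

### The known proof

The only previous proof I know has three parts.

- The equivalence (a)⇔(b) is the 58-page paper of Prats and Tolsa [PT]. It uses the qualitative two-phase theorem, jump formulas for Riesz transforms, and a Riesz transform criterion for rectifiability.
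- The implication (d)⇒(a) is deduced from the one-phase results of Kenig and Toro, chiefly [KT1].
- The implication (c)⇒(d) is the main contribution of [TT]. Its proof uses a dyadic lattice, three stopping conditions, approximating Lipschitz graphs, auxiliary Lipschitz domains, Dahlberg's theorem, and an iteration over the stopping cubes.

Tolsa [T] later showed that (1.1) cannot be weakened to $N\in\mathrm{VMO}(\omega^+)$.

### What is new

Let $u$ be the Green function and $\nu=\nabla u/|\nabla u|$. We show that if a harmonic vector field $H$ with $|H|\le1$ stays within $\eta=1/(72n)$ of $\nu$, then
$$\frac{\sqrt{2\eta+H\cdot(\nu-H)}}{|\nabla u|}$$
is superharmonic. Green's identity then bounds the area of the level sets of $u$, and hence the area of $\Sigma$. Under (1.1), the harmonic extension of $N$ is such a field.

This proves (c)⇒(d) in Sections 2–4, with no stopping time, Lipschitz approximation or iteration. It also shows that (1.1) alone implies (d), without the big pieces hypothesis. If one quotes the other implications, as [TT] does, the proof of the Theorem ends with Section 4.

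Section 5 removes those quotations by deriving the other implications from the same estimate. The whole Theorem then rests on the classical facts listed in Section 3, the John–Nirenberg inequality, Fatou's theorem for NTA domains, and the Alt–Caffarelli–Friedman formula.

Some ingredients are borrowed. Inequality (2.2) is due to Stein and Weiss [SW]. The blow-up arguments follow Kenig and Toro [KT2]. Lemma 2 is a version of known estimates in flat domains [KT1, LLN]. The model for our function is a classical device from the theory of conjugate functions: if $f$ is holomorphic and $|q\arg f|$ is small, then $\operatorname{Re}f^q$ is harmonic and comparable to $|f|^q$.

## 2. The main estimate

This section uses only calculus. For (c)⇒(d) we need just the case $q=-1$.

**Proposition 1.** *Let $B\subset\mathbb R^{n+1}$ be a ball of radius $r$. Let $u\ge0$ be continuous in $2B$ and harmonic in $U=2B\cap\{u>0\}$, with $u\le\Lambda r|\nabla u|$ in $U$. Put $\nu=\nabla u/|\nabla u|$. Let $q\in\mathbb R$ with $|q|\ge1$, and let $\eta=1/(72nq^2)$. Suppose there is a harmonic map $H:U\to\mathbb R^{n+1}$ with*
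$$|H|\le1,\qquad|H-\nu|\le\eta .$$
*Then, for every $t>0$,*
$$\int_{B\cap\{u=t\}}|\nabla u|^{q+1}\,d\mathcal H^n\le\frac{C(n,\Lambda)}r\int_U|\nabla u|^{q+1}.\tag{2.1}$$

*Proof.* Put $\ell=\log|\nabla u|$ and $\kappa=|D\nu|$, where matrices carry the Hilbert–Schmidt norm.

*Step 1: derivatives of $\ell$ and $\nu$.* The matrix $A=D^2u/|\nabla u|$ is symmetric and has trace zero. So each eigenvalue $\lambda$ is minus the sum of the other $n$, which gives $\lambda^2\le n(|A|^2-\lambda^2)$. Hence $|A\nu|^2\le n(|A|^2-|A\nu|^2)$. Since $\nabla\ell=A\nu$ and $D\nu=(I-\nu\otimes\nu)A$, this says that
$$|\nabla\ell|^2\le n\kappa^2.\tag{2.2}$$

The field $\nabla u=\exp(\ell)\,\nu$ is harmonic, so
$$\Delta\nu+2(\nabla\ell\cdot\nabla)\nu+(\Delta\ell+|\nabla\ell|^2)\nu=0 .$$
Take the scalar product with $\nu$. Since $\nu\cdot\partial_i\nu=0$ and $\nu\cdot\Delta\nu=-\kappa^2$, we get $\Delta\ell+|\nabla\ell|^2=\kappa^2$. By (2.2), it follows that
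$$|\Delta\ell|\le n\kappa^2,\qquad|\Delta\nu|\le3n\kappa^2.\tag{2.3}$$

*Step 2: the superharmonic function.* Define
$$s=2\eta+H\cdot(\nu-H)=2\eta+\tfrac12\big(1-|H|^2-|\nu-H|^2\big),\qquad\Phi=\sqrt s\,|\nabla u|^q .$$
The first expression for $s$ gives $\eta\le s\le3\eta$. The second, together with $\Delta H=0$ and (2.3), gives
$$-\Delta s=|DH|^2+|D\nu-DH|^2+(\nu-H)\cdot\Delta\nu\ \ge\ \tfrac12\kappa^2-3n\eta\kappa^2\ \ge\ \tfrac14\kappa^2 .$$
Expanding the Laplacian of $\Phi=\sqrt s\exp(q\ell)$ and completing a square, we obtain
$$\frac{\Delta\Phi}\Phi=\frac{\Delta s}{2s}-\Big|\frac{\nabla s}{2s}-q\nabla\ell\Big|^2+2q^2|\nabla\ell|^2+q\Delta\ell\ \le\ \Big(3nq^2-\frac1{24\eta}\Big)\kappa^2=0 .$$

*Step 3: Green's identity.* Choose $\varphi\in C_c^\infty(2B)$ with $\mathbf 1_B\le\varphi\le1$, $|\nabla\varphi|\le C/r$ and $|\Delta\varphi|\le C/r^2$. Put $w=\varphi\,(u-t)$. On $\{u>t\}$ we have $w\ge0$ and
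$$|\Delta w|=|2\nabla\varphi\cdot\nabla u+(u-t)\Delta\varphi|\le C(n,\Lambda)\,|\nabla u|/r .$$
The level set $\{u=t\}$ is smooth, because $\nabla u\ne0$ in $U$. On it, $w$ vanishes and has inner normal derivative $\varphi|\nabla u|$. Therefore
$$\int_{\{u=t\}}\varphi\,\Phi\,|\nabla u|\,d\mathcal H^n=\int_{\{u>t\}}(w\Delta\Phi-\Phi\Delta w)\le\frac{C(n,\Lambda)}r\int_U\Phi\,|\nabla u| .$$
Since $\eta\le s\le3\eta$, this proves (2.1). ∎

## 3. The Green function of a flat domain

Let $\Omega$ be either $\Omega^+$ or $\Omega^-$. In the second case, reverse the signs of $N$ and $N_B$. Let $\omega$ and $u$ be the harmonic measure and Green function of $\Omega$ with the fixed pole. We extend $u$ by zero, so that $\Delta u=\omega$ away from the pole.

For $X\in\Omega$, let $\omega^X$ be harmonic measure with pole $X$, and let $d(X)=\operatorname{dist}(X,\Sigma)$. Let $B_X$ be the ball of radius $d(X)$ centered at a point of $\Sigma$ nearest to $X$. Put
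$$\Theta(B)=\frac{\omega(B)}{b_nr^n},$$
where $b_n$ is the volume of the unit ball of $\mathbb R^n$. The thresholds implicit in "$B$ small" and "$X$ near $\Sigma$" may depend on the domain, the poles, and any parameters already fixed.

### Classical facts

The following facts are local, and they apply to both $\Omega^+$ and $\Omega^-$.

**(F1)** ([KT1, Theorem 3.1], [JK, §4].) If $\delta\le\delta_0(n)$, the NTA constants at small scales depend only on $n$. The measure $\omega$ is doubling. For small $B$ and $X\in\Omega\cap B$,
$$\Theta(2B)\approx\Theta(B),\qquad u(X)\approx d(X)\,\Theta(B_X),\qquad u(X)\le C\Big(\frac{d(X)}r\Big)^{\alpha}r\,\Theta(B),$$
where $\alpha>0$ and the constants depend only on $n$.

**(F2)** ([JK, §4].) Fix $M\ge2$ and let $X$ be near $\Sigma$. On $MB_X$, the measures $\omega^X$ and $\omega/\omega(B_X)$ are comparable, with constants depending on $M$ but not on $X$. If $w\le1$ is continuous and subharmonic in $MB_X$ and vanishes outside $\Omega$, then $w(X)\le CM^{-\alpha}$. In particular, $\omega^X(MB_X)\ge1-CM^{-\alpha}$.

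**(F3)** (De Giorgi, Federer; see [EG, Chapter 5].) Since there are corkscrews on both sides, $\Sigma$ is the measure-theoretic boundary of $\Omega$. Suppose that $\Omega$ has finite perimeter. Then $\nabla\mathbf 1_\Omega=N\sigma$, and the relative isoperimetric inequality gives $\sigma(B)\ge cr^n$ for $r\le\operatorname{diam}\Sigma$. For $\sigma$-a.e. $y$, as $t\to0$,
$$\frac{\sigma(B(y,t))}{b_nt^n}\to1,\qquad\frac{\Omega-y}t\to\{Z:Z\cdot N(y)>0\}.$$
The sets converge in $L^1_{\rm loc}$. By the corkscrew condition, their boundaries also converge locally in Hausdorff distance, so $y$ is a true tangent point.

**(F4)** (David–Jerison [DJ], Semmes [S].) If $\Omega$ is chord-arc, then $\omega\in A_\infty(\sigma)$. So the two measures are mutually absolutely continuous, and there are $C,\gamma\geq1$ with
$$\langle|f|\rangle_{\mu,B}\le C\langle|f|^\gamma\rangle_{\mu',B}^{1/\gamma}\qquad\text{whenever }\{\mu,\mu'\}=\{\sigma,\omega\}.$$
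By the John–Nirenberg inequality, $\mathrm{VMO}(\sigma)=\mathrm{VMO}(\omega)$.

### Blow-ups

Given balls $B_j=B(x_j,r_j)$ with $r_j\to0$, put
$$\Omega_j=\frac{\Omega-x_j}{r_j},\qquad u_j(Z)=\frac{u(x_j+r_jZ)}{r_j\,\Theta(B_j)} .$$
The measure $\Delta u_j$ is the rescaling of $\omega$ that gives mass $b_n$ to the unit ball.

By (F1) and Arzelà–Ascoli, we can pass to a subsequence along which the $u_j$ and the signed distance functions of the $\Omega_j$ converge locally uniformly. The limit set $\Omega_\infty$ is open, has corkscrews on both sides, and has $0$ on its boundary. By (F1), the limit function $u_\infty$ is positive and harmonic in $\Omega_\infty$, and vanishes elsewhere. Also $\Delta u_j\to\Delta u_\infty$ weakly, and $\nabla u_j\to\nabla u_\infty$ locally uniformly in $\Omega_\infty$.

If $\Omega_\infty$ is a half-space $\{Z\cdot e>0\}$ with $|e|=1$, then
$$\beta(B_j)\to0,\qquad N_{B_j}\to e,\qquad u_\infty=(Z\cdot e)_+,\qquad\Delta u_\infty=\mathcal H^n|_{e^\perp}.\tag{3.1}$$
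Indeed, a positive harmonic function in a half-space that vanishes continuously on the boundary is linear, and our normalization forces its slope to be $1$.

**Lemma 2.** *For every $\varepsilon\in(0,1)$ there is $\delta(n,\varepsilon)>0$ with the following property. If $\Omega$ is $\delta$-Reifenberg flat, $X$ is near $\Sigma$, and $B$ is small, then*
$$|\nabla u(X)-\Theta(B_X)N_{B_X}|\le\varepsilon\,\Theta(B_X),\tag{3.2}$$
$$\Big|\frac{\Theta(B')}{\Theta(B)}-1\Big|\le\varepsilon\quad\text{for all balls }B'\subset\varepsilon^{-1}B\text{ of radius at least }\varepsilon r.\tag{3.3}$$

*Proof.* Suppose not. Then for each large $j$ there is a $j^{-2}$-flat domain with arbitrarily small balls $B_j$ on which one of the estimates fails. In the case of (3.2), $B_j=B_{X_j}$. Choose $B_j$ so small that flatness and (F1) hold up to scale $jr_j$.

The constants in (F1) depend only on $n$, so the compactness argument above applies to this sequence of domains. The limit is a half-space $\{Z\cdot e>0\}$, and (3.1) holds. The weak convergence of $\Delta u_j$ gives (3.3) for large $j$.

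In the case of (3.2), the rescaled points $Z_j=(X_j-x_j)/r_j\in\Omega_j$ satisfy $|Z_j|=\operatorname{dist}(Z_j,\partial\Omega_j)=1$. Hence $Z_j\to e$, and
$$\nabla u(X_j)/\Theta(B_j)=\nabla u_j(Z_j)\to e .$$
Since $N_{B_j}\to e$, (3.2) also holds for large $j$. This is a contradiction. ∎

**Choice of $\delta$.** We fix $\delta=\delta(n)\le\delta_0(n)$ so that Lemma 2 holds with $\varepsilon=1/(200n)$. By (3.2) and (F1), near $\Sigma$ we then have
$$u\le C(n)\,d\,|\nabla u|,\qquad|\nu(X)-N_{B_X}|\le\frac1{100n}.\tag{3.4}$$
If $\Omega$ is vanishing Reifenberg flat, Lemma 2 applies with every $\varepsilon$.

## 4. Proof of (c)⇒(d)

**Lemma 3.** *Suppose that $H:\Omega\to\mathbb R^{n+1}$ is harmonic, $|H|\le1$, and $|H-\nu|\le1/(72n)$ near $\Sigma$. Then $\Omega$ is a chord-arc domain.*

*Proof.* By (3.4), Proposition 1 with $q=-1$ applies to every small ball $B$. It gives
$$\mathcal H^n(B\cap\{u=t\})\le Cr^n\qquad\text{for all }t>0 .$$
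The sets $\{u>t\}$ increase to $\Omega$ as $t\to0$. By lower semicontinuity, the perimeter of $\Omega$ in $B$ is at most $Cr^n$. Since $\Sigma$ is compact, $\Omega$ has finite perimeter, and the bound extends to all $r\le\operatorname{diam}\Sigma$ with a larger constant. By (F3), $\sigma(B)\approx r^n$. ∎

**Lemma 4.** *Suppose that $\langle|N-N_B|\rangle_{\omega,B}\to0$ as $r\to0$. Then $H(X)=\int N\,d\omega^X$ satisfies $|H(X)-N_{B_X}|\to0$ uniformly as $d(X)\to0$.*

*Proof.* Fix $M\ge2$ and let $B=B_X$. By doubling,
$$|N_B-N_{MB}|\le\langle|N-N_B|\rangle_{\omega,B}+C_M\langle|N-N_{MB}|\rangle_{\omega,MB}\to0 .$$
Hence $\langle|N-N_B|\rangle_{\omega,MB}\to0$. By (F2),
$$|H(X)-N_B|\le C_M\langle|N-N_B|\rangle_{\omega,MB}+CM^{-\alpha}.$$
Let $d(X)\to0$, and then let $M\to\infty$. ∎

Now assume (1.1) and take $\Omega=\Omega^+$. By Lemma 4 and (3.4), the harmonic extension of $N$ satisfies the hypothesis of Lemma 3. So $\Omega^+$ is chord-arc. Since $|N-N_B|\le2$, (F4) gives
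$$\langle|N-N_B|\rangle_{\sigma,B}\le C\langle|N-N_B|\rangle_{\omega^+,B}^{1/\gamma}\to0 .$$
Thus $N\in\mathrm{VMO}(\sigma)$, and (d) holds. ∎

## 5. The implications that were previously quoted

The implication (b)⇒(c) is trivial. We now prove (d)⇒(b), (d)⇒(a) and (a)⇒(d) directly.

### 5.1. Proof of (d)⇒(b)

The domains $\Omega^\pm$ are themselves chord-arc, so they serve as their own joint big pieces.

Take any blow-up sequence $B_j$ for $\Omega^+$, and pass to a subsequence with $\langle N\rangle_{\sigma,B_j}\to e$. Since $N\in\mathrm{VMO}(\sigma)$, we have $|e|=1$ and $\langle|N-e|\rangle_{\sigma,MB_j}\to0$ for every $M$. The rescaled surface measures are locally uniformly bounded. So $\nabla\mathbf 1_{\Omega^+}=N\sigma$ gives, in the limit, $\nabla\mathbf 1_{\Omega_\infty}=e\mu$ for some measure $\mu\ge0$.

Thus $\mathbf 1_{\Omega_\infty}$ agrees a.e. with a nondecreasing function of $Z\cdot e$. Since $\Omega_\infty$ has corkscrews on both sides and $0\in\partial\Omega_\infty$, it follows that $\Omega_\infty=\{Z\cdot e>0\}$.

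The sequence was arbitrary. So (3.1) shows that $\Omega^+$ is vanishing Reifenberg flat and that $|N_B-\langle N\rangle_{\sigma,B}|\to0$. Hence $\langle|N-N_B|\rangle_{\sigma,B}\to0$. By (F4), condition (1.1) holds for both $\omega^+$ and $\omega^-$. ∎

### 5.2. Proof of (d)⇒(a)

Let $\Omega$ be either domain, and let $k=d\omega/d\sigma$. By (F4), it suffices to show that $\log k\in\mathrm{VMO}(\sigma)$, because $\log\frac{d\omega^-}{d\omega^+}=\log k^--\log k^+$.

By §5.1 and Lemmas 2 and 4, the harmonic extension $H$ of $N$ satisfies $|H-\nu|\to0$ at $\Sigma$. So Proposition 1 applies on small balls for every $q$ with $|q|\ge1$. Fix a real $p$ with $|p|\ge2$. We claim that, for $B$ small depending on $p$,
$$\int_Bk^p\,d\sigma\le C\liminf_{t\to0}\int_{2B\cap\{u=t\}}|\nabla u|^p\,d\mathcal H^n\le\frac Cr\int_{4B\cap\Omega}|\nabla u|^p\le Cr^n\Theta(B)^p,\tag{5.1}$$
with constants *independent of $p$*. The middle inequality is (2.1) with $q=p-1$.

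*The first inequality.* For $\sigma$-a.e. $y$, (F3) and Lebesgue differentiation give $\Theta(B(y,t))\to k(y)\in(0,\infty)$. By (F3) and (3.1),
$$u(y+tZ)/t\to k(y)\,(Z\cdot N(y))_+ ,$$
with locally uniform convergence of gradients in the open half-space. So the rescaled level sets $(\{u=t\}-y)/t$ converge locally in $C^1$ to the hyperplane $\{Z\cdot N(y)=1/k(y)\}$. If $k(y)>2/K$, it follows that
$$k(y)^p\le C(n)\liminf_{t\to0}\frac1{(Kt)^n}\int_{B(y,Kt)\cap\{u=t\}}|\nabla u|^p\,d\mathcal H^n .$$
Integrate this over $B\cap\{k>2/K\}$ with respect to $\sigma$. Apply Fatou's lemma, Fubini's theorem and Ahlfors regularity, and let $K\to\infty$.

*The last inequality.* Let $Y\in4B\cap\Omega$. Doubling $B_Y$ at most $\log_2(8r/d(Y))$ times produces a ball of radius at least $4r$ inside $16B$. Apply (3.2) at $Y$, and apply (3.3) at each doubling and once more to compare with $B$. Taking $\varepsilon<1/16$ so small that $(1-\varepsilon)^{-|p|}\le\sqrt2$, we get
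$$|\nabla u(Y)|^p\le C\,(r/d(Y))^{1/2}\,\Theta(B)^p .$$
By Ahlfors regularity, $\int_{4B}(r/d)^{1/2}\le Cr^{n+1}$. This proves (5.1).

Now use (5.1) with the exponents $p$ and $-p$, where $p\ge2$. Jensen's inequality gives, for small $B$,
$$\Big\langle\Big|\log\frac k{\Theta(B)}\Big|\Big\rangle_{\sigma,B}\le\frac1p\log\Big\langle\Big(\frac k{\Theta(B)}\Big)^p+\Big(\frac k{\Theta(B)}\Big)^{-p}\Big\rangle_{\sigma,B}\le\frac Cp .$$
Since $p$ is arbitrary, $\log k\in\mathrm{VMO}(\sigma)$. ∎

### 5.3. Proof of (a)⇒(d)

We again construct a field $H$ as in Lemma 3. Symbols without a sign refer to $\Omega^+$. Put
$$h=\frac{d\omega^-}{d\omega^+},\qquad h_B=\langle h\rangle_{\omega,B}=\frac{\Theta^-(B)}{\Theta^+(B)} .$$
Fix $M\ge1$ and let $c=\exp\langle\log h\rangle_{\omega,MB}$. By (a) and John–Nirenberg, $\langle|(h/c)^{\pm1}-1|\rangle_{\omega,MB}\to0$ as $r\to0$. By doubling, $h_B/c\to1$. Therefore
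$$\big\langle|h/h_B-1|+|h_B/h-1|\big\rangle_{\omega,MB}\to0 .\tag{5.2}$$

*Step 1: vanishing flatness* (the argument of [KT2]). Blow up both domains along any sequence $B_j$. By (5.2), $\Delta u_j^+-\Delta u_j^-\to0$ weakly. So $v=u^+_\infty-u^-_\infty$ is harmonic in $\mathbb R^{n+1}$.

By (3.3), $\Theta^\pm(2B)\le\frac32\Theta^\pm(B)$ for small $B$. Hence (F1) gives $|v|\le C3^m$ on $B(0,2^m)$ for all $m\ge0$. By Liouville's theorem $v$ is linear, so $\Omega^+_\infty=\{v>0\}$ is a half-space. Thus $\Omega^+$ is vanishing Reifenberg flat, and (3.1) holds for every blow-up.

*Step 2: an upper bound for the gradient.* For $B=B(x,r)$, put
$$I^\pm(B)=\frac1{r^2}\int_B\frac{|\nabla u^\pm(Y)|^2}{|Y-x|^{n-1}}\,dY .$$
Away from the poles, $u^\pm$ are continuous, nonnegative and subharmonic, with $u^+u^-=0$ and $u^\pm(x)=0$. The Alt–Caffarelli–Friedman formula [ACF] says that $I^+(B)I^-(B)$ is then nondecreasing in $r$, for small $r$.

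There is $c_n>0$ such that $I^\pm(B)/\Theta^\pm(B)^2\to c_n$ as $r\to0$. Indeed, along a blow-up sequence this ratio equals $\int_{|Z|<1}|\nabla u_j|^2|Z|^{1-n}\,dZ$. By (3.1), the measures $|\nabla u_j|^2dZ=\frac12\Delta(u_j^2)$ converge weakly to Lebesgue measure on a half-space. By Caccioppoli's inequality and (F1), they give mass at most $C\rho^{n-1+2\alpha}$ to $B(0,\rho)$ for $\rho\le1/2$. So $B(0,\rho)$ contributes only $O(\rho^{2\alpha})$ to the integral, and we may pass to the limit.

Fix $M\ge2$. Let $X\in\Omega$ be near $\Sigma$, and put $B=B_X$ and $r=d(X)$. For $Y\in\Omega\cap MB$, let $B'$ be the ball of radius $Mr$ concentric with $B_Y$. Then $B_Y\subset B'\subset3MB$. Monotonicity and (3.3) give
$$\Theta^+(B_Y)\Theta^-(B_Y)\le(1+o(1))\,\Theta^+(B')\Theta^-(B')=(1+o(1))\,\Theta^+(B)\Theta^-(B)$$
as $d(X)\to0$, uniformly in $Y$. By (3.2), this means that
$$\frac{|\nabla u(Y)|^2}{|\nabla u(X)|^2}\le(1+o(1))\frac{h_B}{h_{B_Y}} .$$
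By Jensen's inequality and (F2),
$$\frac{h_B}{h_{B_Y}}\le\Big\langle\frac{h_B}h\Big\rangle_{\omega,B_Y}\le1+C\int_{3MB}\Big|\frac{h_B}h-1\Big|\,d\omega^Y .$$

The right side is a harmonic function of $Y$ and is at least $1$. By (F2) and (5.2), its value at $X$ is $1+o(1)$. Given $\varepsilon\in(0,1)$, let $P$ be this function multiplied by $1+\varepsilon$. Since $\sqrt P\le P$, we obtain, for $X$ near $\Sigma$,
$$P\ge1,\qquad P(X)\le1+2\varepsilon,\qquad|\nabla u|\le|\nabla u(X)|\,P\quad\text{in }\Omega\cap MB.\tag{5.3}$$

*Step 3: the field $H$.* For small $t$, the open set $\{u>t\}$ is bounded and, by (3.4), smooth. Let $H_t$ be the harmonic field in it with boundary values $\nu$. Then $|H_t|\le1$. Along some sequence $t\to0$, the $H_t$ converge locally uniformly in $\Omega$ to a harmonic field $H$ with $|H|\le1$.

Take $X$ and $P$ as in (5.3), and put
$$e=\nu(X),\qquad Q=P-\frac{e\cdot\nabla u}{|\nabla u(X)|} .$$
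Then $Q$ is harmonic in $\Omega\cap MB$, and $Q(X)\le2\varepsilon$. Where $e\cdot\nu\ge0$, (5.3) gives $Q\ge P(1-e\cdot\nu)\ge1-e\cdot\nu$. Where $e\cdot\nu<0$, it gives $Q\ge1$. In both cases
$$0\le1-e\cdot\nu\le2Q .$$

It follows that $(1-e\cdot H_t-2Q)_+$ vanishes on $\{u=t\}\cap MB$. Extended by zero outside $\{u>t\}$, this function is subharmonic in $MB$ and at most $2$. Apply (F2) and let $t\to0$ to get
$$\tfrac12|H(X)-\nu(X)|^2\le1-e\cdot H(X)\le4\varepsilon+CM^{-\alpha}.$$
Since $\varepsilon$ and $M$ are arbitrary, $|H-\nu|\to0$ uniformly at $\Sigma$. By Lemma 3, $\Omega^+$ is chord-arc.

*Step 4: the normal.* By (F3) and (3.1), $\nu(y+tN(y))\to N(y)$ as $t\to0^+$ for $\sigma$-a.e. $y$, and hence for $\omega$-a.e. $y$. The same is therefore true of $H$.

A bounded harmonic function in a bounded NTA domain has nontangential limits $\omega$-a.e. and is their integral against $\omega^X$ [JK, §§5–6]. Thus $H(X)=\int N\,d\omega^X$, and
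$$\int|N-H(X)|^2\,d\omega^X=1-|H(X)|^2\to0\qquad\text{as }d(X)\to0 .$$
Given a small ball $B$, take $X$ to be a corkscrew point of $B$. Then (F2) and doubling give $\langle|N-H(X)|^2\rangle_{\omega,B}\to0$. By (F4), $N\in\mathrm{VMO}(\omega)=\mathrm{VMO}(\sigma)$. This proves (d) and completes the proof of the Theorem. ∎
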